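\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\title[A short proof of exotic LLT in free products]{A short proof of the exotic local limit theorems in free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\Z{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Dussaule, Peign\'e and Tapie constructed divergent, not spectrally positive recurrent random walks on $\Z^3*\Z^d$ satisfying $\mu^{*n}(e)\sim CR^{-n}n^{-5/3}$ for $d=5$ and $\mu^{*n}(e)\sim CR^{-n}n^{-3/2}\log(n)^{-1/2}$ for $d=6$.
We give a short, self-contained proof of their results.
The reciprocal of the resolvent is inverted by an explicit convex function, and the critical random walk is the one for which this function has slope zero at the endpoint of its domain.
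Both asymptotics come from the Taylor formula at this endpoint.
The proof also shows that the critical parameter is unique, and it does not require aperiodicity.
\end{abstract}

\maketitle

\section{Introduction}
Consider a finitely generated group $\Gamma$ with identity $e$ and a probability measure $\mu$ on $\Gamma$.
All step distributions in this note are finitely supported, symmetric and \emph{admissible}, which means that their support generates the group.
The position at time $n$ of the random walk driven by $\mu$ has law $\mu^{*n}$.
We write
$$\rho=\limsup_{n\to\infty}\mu^{*n}(e)^{1/n}\in(0,1]$$
for the spectral radius and we put $R=1/\rho$.
By symmetry, $\mu^{*2}(e)>0$.
So either $\mu^{*n}(e)>0$ for all large $n$, in which case $\mu$ is \emph{aperiodic} and has period 1, or $\mu^{*n}(e)=0$ for all odd $n$, in which case $\mu$ has period 2.

\medskip
A local limit theorem gives an equivalent of $\mu^{*n}(e)$ along the multiples of the period.
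Its usual shape is $CR^{-n}n^{-\gamma}$, with $\gamma=d/2$ on $\Z^d$ and $\gamma=3/2$ on non-elementary hyperbolic groups \cite{Gouezel}.
On a free product, the exponent depends on the measure.
Woess \cite{Woess86} showed that $3/2$ is the typical value, and Cartwright \cite{Cartwright} obtained the value $d/2$ on $\Z^d*\Z^d$ for $d\geq5$.
Candellero and Gilch \cite{CG} studied the transition between these two regimes.
Dussaule, Peign\'e and Tapie \cite{DPT} then discovered that, contrary to a statement of \cite{CG}, new behaviors occur at the transition point in dimensions 5 and 6.
The purpose of this note is to give a simpler proof of their two theorems, which we state after recalling some vocabulary.

\medskip
The Green function is
$$G(x,x'|r)=\sum_{n\geq0}\mu^{*n}(x^{-1}x')r^n,$$
and $G(r)$ stands for $G(e,e|r)$.
When $\Gamma=\Gamma_1*\Gamma_2$, put
$$I_i^{(2)}(r)=\sum_{x,x'\in\Gamma_i}G(e,x|r)G(x,x'|r)G(x',e|r),\qquad J^{(2)}=I_1^{(2)}+I_2^{(2)}.$$
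In the terminology of \cite{Dussaule}, the random walk is \emph{divergent} when $G'(R)=\infty$, and \emph{spectrally positive recurrent} when it is divergent and $J^{(2)}(R)<\infty$.

For the rest of the note, we fix $d\in\{5,6\}$, the groups $\Gamma_1=\Z^3$ and $\Gamma_2=\Z^d$, and finitely supported, symmetric, admissible probability measures $\mu_1$ on $\Gamma_1$ and $\mu_2$ on $\Gamma_2$.
For $\alpha\in(0,1)$, we equip $\Gamma=\Gamma_1*\Gamma_2$ with the measure $\mu_\alpha=\alpha\mu_1+(1-\alpha)\mu_2$.

\begin{theorem}\label{thmconstruction}
There is exactly one $\alpha_*\in(0,1)$ for which $\mu_{\alpha_*}$ drives a divergent random walk that is not spectrally positive recurrent.
\end{theorem}

\begin{theorem}\label{thmLLT}
Let $1/R$ be the spectral radius of $\mu_{\alpha_*}$.
There is a constant $C>0$ such that, as $n\to\infty$ along the multiples of the period of $\mu_{\alpha_*}$,
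$$\mu_{\alpha_*}^{*n}(e)\sim
\begin{cases}
CR^{-n}n^{-5/3}&\text{if }d=5,\\
CR^{-n}n^{-3/2}\log(n)^{-1/2}&\text{if }d=6.
\end{cases}$$
\end{theorem}

If $\mu_1$ or $\mu_2$ is aperiodic, then so is $\mu_{\alpha_*}$, and the asymptotics hold along all integers.
These statements therefore contain Theorems~1.1 and~1.2 of \cite{DPT}, together with the periodic variant mentioned there.
The uniqueness of $\alpha_*$ is a by-product of our proof.

\medskip
The proof in \cite{DPT} is designed with relatively hyperbolic groups in mind.
It characterizes spectral degeneracy through first return kernels and uses a finiteness result from \cite{DG}.
It then establishes asymptotic differential equations between $G'$, $G''$ and sums of products of Green functions over the factors, and solves them in each dimension.
We need none of these steps.
The point is to take the value of the Green function as the variable.
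In suitable coordinates, the inverse of the Green function is a convex function $H$ which is a sum of contributions from the two factors.
The singularity of $H''$ is then that of the factor $\Z^d$, and it suffices to integrate it twice.
This argument is specific to free products.

The tools themselves are classical.
The formula for $H$ is a form of the functional equation found by Woess \cite{Woess86}, Cartwright and Soardi \cite{CS}, McLaughlin \cite{McLaughlin} and Voiculescu \cite{Voiculescu}.
In the notation of \cite[Section~9]{Woessbook}, one has $H(y)=y\Phi(1/y)$ and $H'(y)=\Psi(1/y)$.
Our criterion for $\alpha_*$ is thus the equation $\Psi(\overline\theta)=0$ of \cite{CG} and \cite{DPT}, and the blow-up of $\Phi''$ at this parameter was observed in \cite{DPT}.
Expanding $\Phi$ at a zero of $\Psi$ is the standard way to obtain the exponent $3/2$, see \cite[Theorem~17.3]{Woessbook}.
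We carry out this expansion at a point where the second derivative is infinite.
The same mechanism operates at the phase transition of block-weighted planar maps \cite{FleuratSalvy}, \cite{AFS}.
Finally, the idea of combining Karamata's theorem with the spectral theorem is taken from Gou\"ezel and Lalley \cite[Section~9]{GL}.
We prove everything that we use from these works.

\medskip
In what follows, $C$ denotes a finite positive constant that may change at each occurrence.
Besides the spectral theorem, we rely on four textbook results.
\begin{itemize}
\item \emph{The local limit theorem on lattices} \cite[Theorem~13.12]{Woessbook}.
With $d_1=3$ and $d_2=d$, along the multiples of the period of $\mu_i$,
\begin{equation}\label{lattice}
\mu_i^{*n}(e)\sim Cn^{-d_i/2}.
\end{equation}
\item \emph{Karamata's theorem} \cite[Corollary~1.7.3]{BGT}.
Let $c_n\geq0$, let $\gamma\geq0$ and let $L$ be slowly varying.
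Then $\sum_{k\leq n}c_k\sim Cn^\gamma L(n)$ as $n\to\infty$ if and only if $\sum_n c_ns^n\sim C(1-s)^{-\gamma}L(1/(1-s))$ as $s\uparrow1$.
If $\gamma>0$ and $(c_n)$ is monotone, these are also equivalent to $c_n\sim Cn^{\gamma-1}L(n)$.
\item \emph{Pringsheim's theorem} \cite[Theorem~IV.6]{FlajoletSedgewick}.
A power series with non-negative coefficients and radius of convergence $R\in(0,\infty)$ has no analytic continuation to a neighborhood of the point $R$.
\item \emph{Kesten's formula} \cite{Kesten}.
The operator $P\varphi(x)=\sum_{x'}\mu(x^{-1}x')\varphi(x')$ is self-adjoint on $\ell^2(\Gamma)$ and has norm $\rho$.
\end{itemize}

\medskip
The note is organized as follows.
Section~\ref{sectioninverse} introduces $H$ and ends with a characterization of the random walks of Theorem~\ref{thmconstruction} by a single equation, see Corollary~\ref{criterion}.
In Section~\ref{sectiontransition}, we solve this equation, which proves Theorem~\ref{thmconstruction}.
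In Section~\ref{sectionLLT}, we expand $H$ at the endpoint of its domain and deduce Theorem~\ref{thmLLT}.

\section{Inverting the Green function in free products}\label{sectioninverse}

Fix $\alpha\in(0,1)$ and write $\mu=\mu_\alpha$, $\alpha_1=\alpha$ and $\alpha_2=1-\alpha$.
We work with the variable $z=1/r>0$ and set
$$g(x|z)=\sum_{n\geq0}\mu^{*n}(x)z^{-n-1}=\frac1zG(e,x|1/z),\qquad g(z)=g(e|z),\qquad F(z)=\frac1{g(z)}.$$
The functions $g_i$ and $F_i$ are defined in the same way from $\mu_i$.
By~(\ref{lattice}), $g_i(z)$ is finite exactly when $z\geq1$.
We put $m_i=F_i(1)>0$ and, for small $u>0$,
$$\sigma(u)=u^{-1/2}\quad\text{if }d=5,\qquad\sigma(u)=\log(1/u)\quad\text{if }d=6.$$

\begin{lemma}\label{factors}
The function $F_i$ is an increasing bijection from $[1,\infty)$ onto $[m_i,\infty)$.
Its inverse $H_i$ is $C^1$ on $[m_i,\infty)$ and analytic on $(m_i,\infty)$.
Moreover,
\begin{enumerate}
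\item $H_i'$ is strictly increasing and tends to $1$ at infinity,
\item $H_1'(m_1)=0$ and $0<H_2'(m_2)<1$,
\item $H_2''(m_2+u)\sim C\sigma(u)$ as $u\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_{i,n}$ be the probability that the $\mu_i$-random walk first returns to $e$ at time $n$.
Cutting a loop at its visits to $e$ gives $zg_i(z)=(1-\sum_{n\geq1}f_{i,n}z^{-n})^{-1}$.
Hence, for $z>1$,
$$F_i(z)=z-\sum_{n\geq1}f_{i,n}z^{1-n},\qquad F_i'(z)=1+\sum_{n\geq2}(n-1)f_{i,n}z^{-n}.$$
Since $f_{i,2}>0$ by symmetry, $F_i'$ is strictly decreasing and tends to 1 at infinity.
By~(\ref{lattice}), the limit of $F_i'=-g_i'/g_i^2$ as $z\downarrow1$ is infinite for $i=1$ and finite for $i=2$.
As $H_i'=1/(F_i'\circ H_i)$, this proves everything except~(3).

We have $g_2''(z)=\sum_n(n+1)(n+2)\mu_2^{*n}(e)z^{-n-3}$.
By~(\ref{lattice}), the partial sums of the coefficients are equivalent to $Cn^{1/2}$ if $d=5$ and to $C\log n$ if $d=6$.
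Karamata's theorem gives $g_2''(1+u)\sim C\sigma(u)$, and so
$$-F_2''(1+u)=\left(\frac{g_2''}{g_2^2}-\frac{2(g_2')^2}{g_2^3}\right)(1+u)\sim C\sigma(u).$$
Now~(3) follows from $H_2''=-\big(F_2''/(F_2')^3\big)\circ H_2$ and $H_2(m_2+u)-1\sim H_2'(m_2)u$.
\end{proof}

Set $y_0=\max(\alpha_1m_1,\alpha_2m_2)$ and define, for $y\geq y_0$,
\begin{equation}\label{defH}
H(y)=\alpha_1H_1(y/\alpha_1)+\alpha_2H_2(y/\alpha_2)-y.
\end{equation}
This function is $C^1$ on $[y_0,\infty)$ and analytic on $(y_0,\infty)$, and its derivative
\begin{equation}\label{derivativeH}
H'(y)=H_1'(y/\alpha_1)+H_2'(y/\alpha_2)-1
\end{equation}
is strictly increasing.

\begin{proposition}\label{inverse}
For every $z\geq\rho$, we have $F(z)\geq y_0$ and $H(F(z))=z$.
Moreover, with $\omega_i=H_i(F(z)/\alpha_i)$,
\begin{equation}\label{restriction}
g(x|z)=\alpha_i^{-1}g_i(x|\omega_i)\qquad\text{for all }x\in\Gamma_i.
\end{equation}
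\end{proposition}

\begin{proof}
It is enough to treat $z>\rho$, since the case $z=\rho$ then follows by monotone convergence.
A \emph{step of color} $i$ is a right multiplication by some $h\in\Gamma_i$, and has weight $\alpha_i\mu_i(h)/z$.
The weight of a path is the product of the weights of its colored steps, so that $zg(x|z)$ is the total weight of the paths from $e$ to $x$.
An \emph{excursion of color} $i$ is a path that starts with a step of color $i$ and stops at its first return to its starting point.
Let $v_i$ be the total weight of these excursions from a given point.
A loop at $e$ is a sequence of excursions, so $zg(z)=\sum_{k\geq0}(v_1+v_2)^k$.
This is finite, hence $v_1+v_2<1$ and
\begin{equation}\label{loops}
F(z)=z(1-v_1-v_2).
\end{equation}

By the normal form in a free product, a path that leaves $\Gamma_1$ at some point can only re-enter $\Gamma_1$ at that point.
A path from $e$ to $x\in\Gamma_1$ thus decomposes uniquely into $k\geq0$ steps of color 1 inside $\Gamma_1$, with an arbitrary sequence of excursions of color 2 inserted at each of the $k+1$ successive positions.
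Therefore
$$zg(x|z)=\sum_{k\geq0}\mu_1^{*k}(x)\left(\frac{\alpha_1}{z}\right)^k\frac1{(1-v_2)^{k+1}}.$$
This is~(\ref{restriction}) for $i=1$, with $\omega_1=z(1-v_2)/\alpha_1$.
Symmetrically,~(\ref{restriction}) holds for $i=2$ with $\omega_2=z(1-v_1)/\alpha_2$.

Taking $x=e$ shows that $g_i(\omega_i)$ is finite, so $\omega_i\geq1$ and $F(z)=\alpha_iF_i(\omega_i)$.
It follows that $F(z)\geq y_0$ and that $\omega_i=H_i(F(z)/\alpha_i)$, as claimed.
Finally, by~(\ref{loops}),
\begin{equation*}
H(F(z))=\alpha_1\omega_1+\alpha_2\omega_2-F(z)=z(2-v_1-v_2)-z(1-v_1-v_2)=z.\qedhere
\end{equation*}
\end{proof}

The property that we are looking for can now be read on $H$.

\begin{corollary}\label{criterion}
The random walk is divergent and not spectrally positive recurrent if and only if $H'(y_0)=0$.
In this case, $F(\rho)=y_0$ and $H(y_0)=\rho$.
\end{corollary}

\begin{proof}
Let $y_*=F(\rho)$, so that $y_*\geq y_0$, $H(y_*)=\rho$ and $g(\rho)=1/y_*$ is finite.
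Differentiating $H(F(z))=z$ gives $H'(F(z))=g(z)^2/|g'(z)|$ for $z>\rho$.
Letting $z\downarrow\rho$, we see that the random walk is divergent if and only if $H'(y_*)=0$.

Next, apply~(\ref{restriction}) at $z=\rho$, where $\omega_i=H_i(y_*/\alpha_i)$.
Summing over $x,x'\in\Gamma_i$ convolves three powers of $\mu_i$, so
$$I_i^{(2)}(R)=\left(\frac\rho{\alpha_i}\right)^3\sum_{n\geq0}\binom{n+2}2\mu_i^{*n}(e)\,\omega_i^{-n-3}.$$
By~(\ref{lattice}) and because $d_i\leq6$, this is infinite exactly when $\omega_i=1$, that is, when $y_*=\alpha_im_i$.
Hence $J^{(2)}(R)=\infty$ if and only if $y_*=y_0$.

It only remains to check that $H'(y_0)=0$ forces $y_*=y_0$.
Otherwise, $H$ would be analytic at $y_*$ with $H'(y_*)>0$, and its local inverse would extend $F$ analytically to a neighborhood of $\rho$.
Since $F(\rho)\neq0$, the function $G(r)=1/(rF(1/r))$ would extend analytically to a neighborhood of $R$, which Pringsheim's theorem forbids.
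\end{proof}

\section{The random walk at the phase transition}\label{sectiontransition}

By Corollary~\ref{criterion}, we have to solve the equation $H'(y_0)=0$ for $\alpha\in(0,1)$.
If $y_0=\alpha_1m_1$, then~(\ref{derivativeH}) and Lemma~\ref{factors} give $H'(y_0)=H_2'(y_0/\alpha_2)-1<0$.
So the equation holds if and only if
$$\frac{\alpha_2m_2}{\alpha_1}>m_1\qquad\text{and}\qquad H_1'\left(\frac{\alpha_2m_2}{\alpha_1}\right)=1-H_2'(m_2).$$
By Lemma~\ref{factors} again, $H_1'$ is an increasing bijection from $(m_1,\infty)$ onto $(0,1)$, and $1-H_2'(m_2)$ belongs to $(0,1)$.
There is thus a unique $t>m_1$ such that $H_1'(t)=1-H_2'(m_2)$, and the equation reduces to $(1-\alpha)m_2=\alpha t$.
Its only solution is
$$\alpha_*=\frac{m_2}{m_2+t}\in(0,1).$$
Theorem~\ref{thmconstruction} is proved.\qed

\section{Local limit theorems}\label{sectionLLT}

We now take $\alpha=\alpha_*$, so that $y_0=\alpha_1t=\alpha_2m_2$.
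Since $t>m_1$, the function $H_1''$ is bounded near $t$.
By~(\ref{derivativeH}) and Lemma~\ref{factors}, as $u\downarrow0$,
$$H''(y_0+u)=\frac1{\alpha_1}H_1''\left(t+\frac u{\alpha_1}\right)+\frac1{\alpha_2}H_2''\left(m_2+\frac u{\alpha_2}\right)\sim C\sigma(u).$$
For $\epsilon>0$, let $u=F(\rho+\epsilon)-y_0$.
By Corollary~\ref{criterion}, $u\downarrow0$ as $\epsilon\downarrow0$, and we have $H(y_0)=\rho$ and $H'(y_0)=0$.
Proposition~\ref{inverse} and the Taylor formula give
\begin{equation}\label{Taylor}
\epsilon=H(y_0+u)-H(y_0)\sim C\int_0^u(u-v)\sigma(v)\,dv,
\end{equation}
while
\begin{equation}\label{gandu}
g(\rho)-g(\rho+\epsilon)=\frac1{y_0}-\frac1{y_0+u}\sim Cu.
\end{equation}
These two relations determine the singularity of $g$ at $\rho$.
The next lemma transfers it to the return probabilities.

\subsection{A Tauberian lemma}

\begin{lemma}\label{Tauberian}
Suppose that $g(\rho)-g(\rho+\epsilon)\sim C\epsilon^\beta L(1/\epsilon)$ as $\epsilon\downarrow0$, where $0<\beta<1$ and $L$ is slowly varying.
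Then $\mu^{*n}(e)\sim CR^{-n}n^{-1-\beta}L(n)$ along the multiples of the period of $\mu$.
\end{lemma}

\begin{proof}
Put $a_n=R^n\mu^{*n}(e)$ and $T_n=\sum_{k\geq n}a_k$.
As $s\uparrow1$,
$$\sum_{n\geq0}T_ns^n=\sum_{k\geq0}a_k\frac{1-s^{k+1}}{1-s}=\rho\,\frac{g(\rho)-g(\rho/s)}{1-s}\sim C(1-s)^{\beta-1}L\left(\frac1{1-s}\right).$$
Since $(T_n)$ is monotone, Karamata's theorem yields $T_n\sim Cn^{-\beta}L(n)$.

To recover $a_n$ from its tails, we compare it with a monotone sequence $(q_n)$.
By Kesten's formula, $a_n=\int\lambda^n\,d\nu(\lambda)$, where the spectral measure $\nu$ of $RP$ at $\delta_e$ is a probability measure on $[-1,1]$.
If $\mu$ has period 2, we take $q_n=a_{2n}$, whose tails are $T_{2n}$.
If $\mu$ is aperiodic, choose an odd $k$ with $a_k>0$.
For every real unit vector $\varphi\in\ell^2(\Gamma)$,
\begin{align*}
\langle P^k\varphi,\varphi\rangle+\langle P^k|\varphi|,|\varphi|\rangle
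&=\sum_{x,x'}\mu^{*k}(x^{-1}x')\big(\varphi(x)\varphi(x')+|\varphi(x)\varphi(x')|\big)\\
&\geq2\mu^{*k}(e),
\end{align*}
as we see by keeping only the diagonal terms.
Hence $(RP)^k\geq(2a_k-1)\,\mathrm{Id}$, and $\nu$ is supported in $[-\kappa,1]$ for some $\kappa\in(0,1)$.
We then take
$$q_n=\int_{[0,1]}\lambda^n\,d\nu(\lambda)=a_n+O(\kappa^n),$$
whose tails are $T_n+O(\kappa^n)$.

In both cases, $(q_n)$ is non-increasing and $Q_n=\sum_{k\geq n}q_k\sim Cn^{-\beta}L(n)$.
For $0<b<1<c$, monotonicity gives
$$\frac{Q_n-Q_{\lfloor cn\rfloor}}{(c-1)Q_n}\leq\frac{nq_n}{Q_n}\leq\frac{Q_{\lfloor bn\rfloor}-Q_n}{(1-b)Q_n}.$$
As $n\to\infty$, the outer terms converge to $(1-c^{-\beta})/(c-1)$ and $(b^{-\beta}-1)/(1-b)$, and both limits tend to $\beta$ as $b,c\to1$.
Thus $q_n\sim\beta Q_n/n\sim Cn^{-1-\beta}L(n)$, and the lemma follows.
\end{proof}

\subsection{The case $d=5$}
Here $\sigma(v)=v^{-1/2}$, and~(\ref{Taylor}) reads $\epsilon\sim Cu^{3/2}$.
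By~(\ref{gandu}),
$$g(\rho)-g(\rho+\epsilon)\sim C\epsilon^{2/3}.$$
Lemma~\ref{Tauberian} with $\beta=2/3$ and $L=1$ gives $\mu^{*n}(e)\sim CR^{-n}n^{-5/3}$ along the multiples of the period, which is Theorem~\ref{thmLLT} for $d=5$.\qed

\subsection{The case $d=6$}
Here $\sigma(v)=\log(1/v)$, and~(\ref{Taylor}) reads $\epsilon\sim Cu^2\log(1/u)$.
Taking logarithms shows that $\log(1/\epsilon)\sim2\log(1/u)$, so $u^2\sim C\epsilon/\log(1/\epsilon)$.
By~(\ref{gandu}),
$$g(\rho)-g(\rho+\epsilon)\sim C\epsilon^{1/2}\log(1/\epsilon)^{-1/2}.$$
Lemma~\ref{Tauberian} with $\beta=1/2$ and $L=\log^{-1/2}$ gives $\mu^{*n}(e)\sim CR^{-n}n^{-3/2}\log(n)^{-1/2}$ along the multiples of the period, which is Theorem~\ref{thmLLT} for $d=6$.\qed

\end{document}
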